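\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal surface area of a convex set with respect to log concave rotation invariant measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Livshyts proved that if $X$ is a log concave rotation invariant random vector in $\R^n$, then the largest surface area of a convex set with respect to the law of $X$ has order $\frac{\sqrt n}{\sqrt{\E|X|}\sqrt[4]{\Var|X|}}$. We give a short self-contained proof, with explicit constants, for all $n\geq 2$. The upper bound is one integration by parts against the distance function of the set. The lower bound is an average over the level sets of a maximum of Gaussian linear forms.
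\end{abstract}

\section{Introduction}

Let $\gamma$ be a log concave rotation invariant probability measure on $\R^n$. By this we mean that $\gamma$ has a density $C_ne^{-\varphi(|x|)}$, with $\varphi:[0,\infty)\to[0,\infty]$ convex and nondecreasing. Writing $B_2^n$ for the Euclidean unit ball, set
$$
\gamma(\partial Q)=\liminf_{\eps\to+0}\frac{\gamma((Q+\eps B_2^n)\setminus Q)}{\eps},
\qquad
\Gamma(\gamma)=\sup_{Q}\gamma(\partial Q),
$$
where $Q$ runs over all convex subsets of $\R^n$. The first quantity is the Minkowski surface area of $Q$, and the second is the maximal surface area.

For the standard Gaussian measure, Ball \cite{ball} showed that $\Gamma\leq 4n^{1/4}$. Nazarov \cite{naz} lowered the constant and found a random polyhedron with surface area of the same order. Later work on the constants includes \cite{raic,IX,zh}. Livshyts treated the densities proportional to $e^{-|x|^p/p}$ in \cite{L1}, and then all log concave rotation invariant measures in \cite{L2}. Results without rotation invariance can be found in \cite{L3,BGHT,EGT}.

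Our purpose is to give a simpler proof of the main theorem of \cite{L2}. We state it with the constants that the proof provides.

\begin{theorem}[Livshyts]\label{th:main}
Let $n\geq2$, let $\gamma$ be a log concave rotation invariant probability measure on $\R^n$, and let $X$ have law $\gamma$. Then
$$
\frac1{100}\cdot\frac{\sqrt n}{\sqrt{\E|X|}\,\sqrt[4]{\Var|X|}}
\;\leq\;\Gamma(\gamma)\;\leq\;
26\cdot\frac{\sqrt n}{\sqrt{\E|X|}\,\sqrt[4]{\Var|X|}}.
$$
\end{theorem}

The only earlier proof of the upper bound that we know in this generality is the original one. It smooths $\varphi$, locates the bulk of $|X|$ by Laplace's method and tail estimates, and splits the space into four radial zones. In two of them it balances Nazarov's ``radial'' and ``normal'' coordinate systems against each other, and one of these also needs a delicate estimate on the growth of $\varphi$. We replace all of this by testing the inequality $\Delta\operatorname{dist}(\cdot,Q)\geq0$ against one explicit function. The argument is related to Nazarov's, since it also plays the normal direction against the radial one, but it has no cases and uses no regularity of $\partial Q$. The majorant in Lemma \ref{majorant} is an averaged form of an observation from \cite{L2}, that a contraction by the factor $1+\frac1n$ costs only a constant.

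The lower bound has been simplified before, by Livshyts \cite{L3} and, for the Gaussian measure, by Nadimpalli and Pascale \cite{NP}. We keep Nazarov's random polyhedron, and we take from \cite{L3} the use of Gaussian normals together with a moment bound on $|X|$. Those proofs compute the expected surface area of a single polyhedron by differentiating under the expectation, and then estimate the result asymptotically. We average over a family of nested polyhedra instead. Then no derivative has to be computed, and it is enough to know that a maximum of independent Gaussian variables is concentrated.

Section 2 fixes the notation and contains three short lemmas. Section 3 contains two one-dimensional estimates and a restatement of the theorem. The upper and lower bounds are proved in Sections 4 and 5, and Section 6 comments on the hypotheses. One routine verification is placed in the Appendix. No result from the papers cited above is used.

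\section{Some definitions and lemmas}

We write $f(t)=C_ne^{-\varphi(t)}$. This function is bounded, nonincreasing and log concave, and it decays at least exponentially. It can be discontinuous only at the right end of its support, where we define it to be left continuous. Let $\omega$ be the area of the unit sphere $\mathbb S^{n-1}$. For $t>0$ put
$$
g(t)=\omega t^{n-1}f(t),\qquad k(t)=\frac{g(t)}t=\omega t^{n-2}f(t),\qquad K=\sup_{t>0}k(t).
$$
Thus $g$ is the density of $|X|$. Since $n\geq 2$, both $g$ and $k$ are bounded and log concave.

The first lemma is the standard fact that convex functions are subharmonic.

\begin{lemma}\label{subharmonic}
Let $\rho$ be a convex Lipschitz function on $\R^n$. Let $\eta\geq0$ be locally Lipschitz on $\R^n\setminus\{0\}$, with $\eta$ and $|\nabla\eta|$ integrable. Then
$$\int_{\R^n}\langle\nabla\eta,\nabla\rho\rangle\,dx\leq0.$$
\end{lemma}

\begin{proof}
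On almost every line parallel to the $i$-th axis, $\eta$ is locally Lipschitz and $\eta$, $\partial_i\eta$ are integrable, so $\eta$ tends to zero at both ends. On such a line $\partial_i\rho$ is bounded and nondecreasing. Hence $\int\partial_i\eta\,\partial_i\rho\,dx_i=-\int\eta\,d(\partial_i\rho)\leq0$. Integrate over the lines and sum over $i$.
\end{proof}

The function $f$ may fall very steeply, or jump. The next lemma replaces it by a larger function of controlled slope.

\begin{lemma}\label{majorant}
The function $h(r)=2n\int_0^1f(sr)s^{2n-1}ds$ is locally Lipschitz on $(0,\infty)$, the function $h'(|x|)$ is integrable on $\R^n$, and
$$
h\geq f,\qquad \int_{\R^n}h(|x|)\,dx=2,\qquad 0\leq-\omega r^{n-1}h'(r)\leq4nK\quad\text{a.e.}
$$
\end{lemma}

\begin{proof}
Since $f$ is nonincreasing, $f\leq h\leq f(0)$. By scaling, $\int h(|x|)dx=2n\int_0^1s^{n-1}ds=2$. The formula $h(r)=2nr^{-2n}\int_0^rf(t)t^{2n-1}dt$ shows that $h$ is locally Lipschitz and that, almost everywhere,
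$$0\leq -h'(r)=\frac{2n}r\,\bigl(h(r)-f(r)\bigr)\leq\frac{2n}r\,h(r).$$
As $n\geq2$, this makes $h'(|x|)$ integrable. Finally,
$$\omega r^{n-2}h(r)=2n\int_0^1k(sr)s^{n+1}ds\leq2K.\qedhere$$
\end{proof}

The last lemma is the coarea formula for a piecewise linear function. It is verified in the Appendix.

\begin{lemma}\label{coarea}
Let $v_1,\dots,v_N\in\R^n$ be distinct and nonzero, and let $F(x)=\max_i\langle x,v_i\rangle$. For every bounded interval $I$, of length $|I|$,
$$\int_{\{F\in I\}}|\nabla F|\,d\gamma\leq|I|\,\Gamma(\gamma).$$
\end{lemma}

\section{Connections to probability}

From now on $m=\E|X|$ and $\sigma^2=\Var|X|$. We first compare $K$ with these two parameters. Inequality (\ref{hensley}) below is classical (see \cite{hen,fra}), and we include a proof.

\begin{lemma}\label{K}
$K\leq\dfrac{42}{m\sigma}$.
\end{lemma}

\begin{proof}
Extend $g$ by zero to $(-\infty,0]$, and let $M=g(t_0)$ be its maximum. Since $g\geq g(u)$ between $u$ and $t_0$, we have $|u-t_0|\,g(u)\leq1$ for all $u$. For $u=\frac23t_0+\frac13t$, log concavity gives $M^2g(t)\leq g(u)^3$. Therefore
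\begin{equation}\label{hensley}
M^2\sigma^2\leq\int_\R(t-t_0)^2M^2g(t)\,dt\leq27\int_\R(u-t_0)^2g(u)^3\,du\leq27.
\end{equation}
Now let $s,t>0$ and $u=\frac{s+t}2$. Since $t\leq2u$ and $k$ is log concave,
$$k(s)\,t\,g(t)=t^2k(s)k(t)\leq4u^2k(u)^2=4g(u)^2\leq4Mg(u).$$
Integration in $t$ gives $k(s)\,m\leq8M$. By (\ref{hensley}), $Km\sigma\leq8\sqrt{27}<42$.
\end{proof}

The next lemma rests on the familiar fact that a Gaussian maximum of size $a$ fluctuates on the scale $1/a$.

\begin{lemma}\label{max}
There are an integer $N$ and an interval $I$ of length $12\sqrt{m\sigma}$ with the following property. If $Z$ is the maximum of $N$ independent standard Gaussian variables, and $Z$ is independent of $X$, then
$$\P(|X|Z\in I)\geq\frac3{14}.$$
\end{lemma}

\begin{proof}
Let $T$ be the tail function of the standard Gaussian law. Put $a=\sqrt{m/\sigma}$ and $N=\lceil1/T(a)\rceil$. Since $T(a)\leq\frac12$, we have $1\leq NT(a)\leq\frac32$. Also $T(a+\frac2a)\leq e^{-2}T(a)$, because $\frac12(t+\frac2a)^2\geq\frac12t^2+2$ for $t\geq a$. Hence
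$$\P\Bigl(a<Z\leq a+\frac2a\Bigr)\geq1-(1-T(a))^N-NT\Bigl(a+\frac2a\Bigr)\geq1-\frac1e-\frac3{2e^2}>\frac37.$$
On this event,
$$\bigl||X|Z-ma\bigr|\leq W:=a\,\bigl||X|-m\bigr|+\frac2a\,|X|.$$
The variable $W$ is independent of $Z$, and $\E W\leq a\sigma+\frac{2m}a=3\sqrt{m\sigma}$. By Markov's inequality, $W\leq6\sqrt{m\sigma}$ with probability at least $\frac12$. So we may take $I$ centered at $ma$.
\end{proof}

Since $4\sqrt{42}<26$ and $56\sqrt\pi<100$, Lemma \ref{K} reduces Theorem \ref{th:main} to the following statement.

\begin{theorem}\label{restated}
Under the assumptions of Theorem \ref{th:main},
$$\frac1{56\sqrt\pi}\sqrt{\frac n{m\sigma}}\leq\Gamma(\gamma)\leq4\sqrt{nK}.$$
\end{theorem}

\section{Upper bound}

Let $Q$ be a nonempty convex set and $\rho(x)=\operatorname{dist}(x,Q)$. The function $\rho$ is convex and $1$-Lipschitz, and it is $C^1$ with $|\nabla\rho|=1$ on $\{\rho>0\}$. Boundaries of convex sets are Lebesgue null. In particular $(Q+\eps B_2^n)\setminus Q$ agrees with $\{0<\rho<\eps\}$ up to a null set.

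Fix $\eps,L>0$. Let $\psi$ be the tent function which rises linearly from $0$ to $1$ on $[0,\eps]$, falls linearly to $0$ on $[\eps,\eps+L]$, and vanishes afterwards. Take $h$ from Lemma \ref{majorant}, and apply Lemma \ref{subharmonic} to
$$\eta(x)=h(|x|)\,\psi(\rho(x)).$$
Writing $\partial_r$ for the radial derivative, we get
\begin{equation}\label{key}
\frac1\eps\int_{\{0<\rho<\eps\}}h(|x|)\,dx\leq\frac1L\int_{\{\eps<\rho<\eps+L\}}h(|x|)\,dx+\int_{\R^n}\bigl(-h'(|x|)\bigr)\,\psi(\rho)\,\partial_r\rho\,dx.
\end{equation}
The left side is at least $\frac1\eps\gamma((Q+\eps B_2^n)\setminus Q)$, and the first term on the right is at most $\frac2L$.

We estimate the last term in polar coordinates. Along a ray from the origin, $\rho$ is convex, so the set where $\partial_r\rho>0$ is an interval on which $\rho$ increases. Substituting $t=\rho$ on this interval, we find on every ray that
$$\int_0^\infty\psi(\rho)\,(\partial_r\rho)_+\,dr\leq\int_0^\infty\psi(t)\,dt=\frac{L+\eps}2.$$
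Since $0\leq-\omega r^{n-1}h'(r)\leq4nK$, the last term of (\ref{key}) is at most $2nK(L+\eps)$. Thus
$$\frac{\gamma((Q+\eps B_2^n)\setminus Q)}\eps\leq\frac2L+2nK(L+\eps).$$
Choosing $L=1/\sqrt{nK}$ and letting $\eps\to0$, we obtain $\gamma(\partial Q)\leq4\sqrt{nK}$. \qed

\section{Lower bound}

Take $N$ and $I$ from Lemma \ref{max}. Let $G_1,\dots,G_N$ be independent standard Gaussian vectors in $\R^n$, and put
$$F(x)=\max_{i\leq N}\langle x,G_i\rangle.$$
Fix $x\neq0$ and write $G_i=\xi_i\frac x{|x|}+G_i'$ with $G_i'\perp x$. The $\xi_i$ are standard Gaussian variables, the $G_i'$ are standard Gaussian vectors in $x^\perp$, and all of them are independent. Almost surely $Z=\max_i\xi_i$ is attained at a single index $j$, and then
$$F(x)=|x|Z,\qquad|\nabla F(x)|=|G_j|\geq|G_j'|.$$
Conditionally on $\xi_1,\dots,\xi_N$, the vector $G_j'$ is still standard Gaussian in $x^\perp$. In dimension $n-1$ we have $|\cdot|\geq\|\cdot\|_1/\sqrt{n-1}$, so the conditional mean of $|G_j'|$ is at least $\sqrt{2(n-1)/\pi}\geq\sqrt{n/\pi}$. Hence
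$$\E\bigl[|\nabla F(x)|\,1_{\{F(x)\in I\}}\bigr]\geq\sqrt{\frac n\pi}\;\P(|x|Z\in I).$$
Integrate this with respect to $\gamma$. By Lemma \ref{coarea}, Fubini's theorem and Lemma \ref{max},
$$12\sqrt{m\sigma}\;\Gamma(\gamma)\geq\E\int_{\{F\in I\}}|\nabla F|\,d\gamma\geq\frac3{14}\sqrt{\frac n\pi}.$$
This is the lower bound in Theorem \ref{restated}, and Theorem \ref{th:main} follows. \qed

\section{Final remarks}

\begin{remark}
Log concavity is essential only in Lemma \ref{K}. The bound $\Gamma(\gamma)\leq4\sqrt{nK}$ holds, with the same proof, for every bounded radial nonincreasing density. The lower bound uses no symmetry, and it holds for every continuous density with a finite second moment. For such densities this removes the assumption $\sigma\leq\alpha m$, $\alpha<1$, from \cite[Theorem 1.1]{L3}.
\end{remark}

\begin{remark}
Theorem \ref{restated} and Lemma \ref{K} also show that $\Gamma(\gamma)$ has order $\sqrt{nK}$. Here $K/2$ is the supremum of the density of $|X|^2$.
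\end{remark}

\begin{remark}
For the standard Gaussian measure no majorant is needed. With $h=f$ we have $-\omega r^{n-1}h'(r)=rg(r)$, and Section 4 alone gives
$$\Gamma(\gamma)\leq\sqrt{2\max_{r>0}rg(r)}=\bigl(\sqrt2\,\pi^{-1/4}+o(1)\bigr)\,n^{1/4}.$$
This recovers Ball's estimate on the order of $\Gamma$, although the constant is weaker than those of \cite{naz,raic}.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{coarea}]
Let $U_i$ be the open cone on which $\langle x,v_i\rangle>\langle x,v_j\rangle$ for all $j\neq i$. These cones are disjoint and cover $\R^n$ up to a null set, and $\nabla F=v_i$ on $U_i$. For $t\in\R$ consider the convex set $Q_t=\{F\leq t\}$ and its disjoint flat pieces $S_{i,t}=U_i\cap\{\langle x,v_i\rangle=t\}$.

If $y\in S_{i,t}$ and $0<s\leq\eps$, then $y$ is the point of $Q_t$ nearest to $y+sv_i/|v_i|$. So the outer prisms of height $\eps$ over the sets $S_{i,t}$ are disjoint subsets of $(Q_t+\eps B_2^n)\setminus Q_t$. The density of $\gamma$ is continuous off one sphere, hence at almost every point of each $S_{i,t}$. Fatou's lemma now gives
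$$\sum_{i=1}^N\int_{S_{i,t}}f(|y|)\,d\mathcal H^{n-1}(y)\leq\gamma(\partial Q_t)\leq\Gamma(\gamma).$$
Integrate over $t\in I$. By Fubini's theorem, the $i$-th term becomes $|v_i|\,\gamma(U_i\cap\{F\in I\})$, and these numbers add up to $\int_{\{F\in I\}}|\nabla F|\,d\gamma$.
\end{proof}

\end{document}
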